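\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sp}{\mathbb{S}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\bn}{\overline{\nabla}}
\newcommand{\bl}{\overline{\Delta}}
\newcommand{\bg}{\overline{g}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title[A curvature-free lower bound for the first eigenvalue]{A curvature-free lower bound for the first eigenvalue of a minimal hypersurface in the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
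\subjclass[2020]{53C42, 58J50}
\keywords{minimal hypersurface, first eigenvalue, Yau's conjecture, Dirichlet-to-Neumann operator}

\begin{abstract}
Let $\Sigma$ be a closed embedded minimal hypersurface of $\Sp^{m+1}$ that is not totally geodesic. Let $\Lambda$ and $\Lambda_0$ be the maximum and minimum of $|A|$, and let $\Theta=\Vol(\Sigma)/\Vol(\Sp^m)$. We prove that
\[
\lambda_1(\Sigma)\ge \frac m2+c(m)\max\Big\{\frac1{\Theta^2\log(1+\Theta)},\ \Lambda^{-3/4},\ \Big(\frac{\Lambda_0}{\Lambda}\Big)^{6/7}\Big\}.
\]
The first term involves no curvature. The other two improve the order $\Lambda^{-2}$ of Jim\'enez, Tapia Chinchay and Zhou and the order $(1+\Lambda_0)/\Lambda$ of Zhao. The proof combines Reilly's formula with an identity for the averages of $\Sigma$ under small rotations.
\end{abstract}

\maketitle

\section{Introduction.}

Let $\Sigma$ be a closed embedded minimal hypersurface of the unit sphere $\Sp^{m+1}$, $m\ge2$, and let $\lambda_1(\Sigma)$ be the first nonzero eigenvalue of its Laplacian. The coordinate functions have eigenvalue $m$, so $\lambda_1(\Sigma)\le m$, and Yau \cite{Yau} conjectured that equality always holds. Choi and Wang \cite{CW} proved $\lambda_1(\Sigma)\ge m/2$. The inequality is in fact strict, see Barros and Bessa \cite{BB}.

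The conjecture is known for several symmetric surfaces \cite{ChS} and for isoparametric hypersurfaces \cite{TY}. Chen \cite{Chen} recently proved it for constant scalar curvature. A proof in general has been proposed by Zeng \cite{Zeng}. We have not verified it and do not use it, and the later papers \cite{Chen,Yu,Zhao} treat the conjecture as open.

The quantitative improvements of the Choi--Wang bound for a general $\Sigma$ depend on the second fundamental form $A$. Put
\[
\Lambda=\max_\Sigma|A|,\qquad \Lambda_0=\min_\Sigma|A|,\qquad \Theta=\frac{\Vol(\Sigma)}{\Vol(\Sp^m)}\ge1 .
\]
Unless $\Sigma$ is totally geodesic, in which case $\lambda_1(\Sigma)=m$, we have $\Lambda\ge\sqrt m$ by \cite{Simons}. Zhao \cite{Zhao23}, for $m=2$, and Duncan, Sire and Spruck \cite{DSS} obtained a gap of order $\Lambda^{-6}$. Jim\'enez, Tapia Chinchay and Zhou \cite{JTZ} proved
\begin{equation}\label{JTZ}
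\lambda_1(\Sigma)>\frac m2+\frac{m(m+1)}{32(12\Lambda+m+11)^2+8},
\end{equation}
and Yu \cite{Yu} improved the constants in this estimate. The strongest bound we know is due to Zhao \cite{Zhao}:
\begin{equation}\label{Zhao}
\lambda_1(\Sigma)>\frac m2+\frac{\sqrt{m^2-1}}{48\Lambda}\bigg[\bigg(\frac{10}{\sqrt{11}}-\sqrt{\frac{m+1}m}\bigg)\Lambda_0+\frac{13\sqrt m}{2\sqrt{11}}-\frac{m+2}{\sqrt{m+1}}\bigg].
\end{equation}
Our main result is the following.

\begin{thm}\label{main}
For each $m\ge2$ there is $c(m)>0$ such that every closed embedded minimal hypersurface $\Sigma\subset\Sp^{m+1}$ that is not totally geodesic satisfies
\begin{equation}\label{maineq}
\lambda_1(\Sigma)\ge \frac m2+c(m)\max\Big\{\frac1{\Theta^2\log(1+\Theta)},\ \Lambda^{-3/4},\ \Big(\frac{\Lambda_0}{\Lambda}\Big)^{6/7}\Big\}.
\end{equation}
\end{thm}

\begin{rem}
The first term gives a uniform gap above $m/2$ on every family of bounded volume, however large its curvature or topology. No earlier estimate known to us does so. The other two terms give at least a dimensional multiple of the gap in \eqref{Zhao}, and exceed that gap by a factor tending to infinity with $\Lambda/(1+\Lambda_0)$. Details are at the end of the paper.
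\end{rem}

\begin{rem}
We do not compute $c(m)$, so \eqref{Zhao} may be numerically better when $\Lambda/(1+\Lambda_0)$ is moderate. We also do not obtain a gap depending on $m$ alone, which was asked for in \cite{JTZ}.
\end{rem}

For surfaces, \cite{JTZ,Zhao23} give a gap depending on the genus through the compactness theorem of Choi and Schoen \cite{CS}, with no rate. For genus $k$, the Yang--Yau inequality $\lambda_1\operatorname{Area}\le8\pi(k+1)$ \cite{YY} and $\lambda_1>1$ give $\Theta\le2(k+1)$. Theorem \ref{main} therefore yields a polynomial rate.

\begin{cor}
There is an absolute constant $c>0$ such that every closed embedded minimal surface of genus $k$ in $\Sp^3$ satisfies
\[
\lambda_1(\Sigma)\ge1+\frac{c}{(k+1)^2\log(k+2)}.
\]
\end{cor}

Two sections follow. In Section \ref{s2} we use Reilly's formula to show that the resolvent of the Dirichlet-to-Neumann operator does not increase the form $\int_\Sigma|\nabla\varphi|^2-\frac m2\varphi^2$. This lets us replace the first eigenfunction by an approximate eigenfunction $v$ that lives at a single scale. We then deduce Theorem \ref{main} from two estimates for $v$.

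Section \ref{s3} proves these estimates. We average the tensor $v_+\,\nu\otimes\nu\,dS$ over small rotations of the sphere. The curvature of the sphere keeps the average a definite distance from rank one. On the other hand, an evolution identity bounds this distance in terms of $\lambda_1-m/2$.

Several ingredients come from earlier work. Reilly's formula is applied as in \cite{CW}. Its use on both sides of $\Sigma$, with the two-sided Dirichlet-to-Neumann operator, appears in \cite{Zhao}. Chen \cite{Chen} uses the single-layer potential of an eigenfunction together with the spherical heat kernel. Lemma \ref{curv} is a rough version of his collar estimate. Our $L^2$ bound for the potential is in the spirit of \cite{BB}. The radius $R$ and Lemma \ref{harnack} adapt standard tools for Schr\"odinger operators \cite{AS,Shen}.

\section{Reduction to a single scale via Reilly's formula}\label{s2}

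Write $n=m+1$ and $\Sp=\Sp^{m+1}$, with metric $\bg$, distance $d$ and balls $B_\rho(x)$. Bars denote ambient operators. The hypersurface $\Sigma$ is connected and bounds two domains. Let $\nu$ be a unit normal and let $\sigma=dS$ be the area measure, viewed as a measure on $\Sp$. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\Sigma)$, and the subscript $\Sp$ indicates $L^2(\Sp)$. Constants $c,C$ depend only on $m$. We write $X\lesssim Y$ for $X\le CY$, and $X\approx Y$ if also $Y\lesssim X$. Set
\[
\delta=\lambda_1(\Sigma)-\frac m2\in\Big(0,\frac m2\Big],\qquad
\En(\varphi,\chi)=\int_\Sigma\nabla\varphi\cdot\nabla\chi\,dS,\qquad
q(\varphi,\chi)=\En(\varphi,\chi)-\frac m2\langle\varphi,\chi\rangle,
\]
and abbreviate $\En(\varphi)=\En(\varphi,\varphi)$, $q(\varphi)=q(\varphi,\varphi)$. The form $q$ is nonnegative on functions of mean zero. Subtracting from $\chi$ its mean, we get
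\begin{equation}\label{CSq}
|q(\varphi,\chi)|\le q(\varphi)^{1/2}\En(\chi)^{1/2}\qquad\text{whenever }\int_\Sigma\varphi\,dS=0 .
\end{equation}

We extend each $\varphi\in C^\infty(\Sigma)$ harmonically to both domains and keep the same letter. Let $N\varphi$ be the sum of the two outward normal derivatives, and let $E_\varphi$ be the Hessian of the extension on $\Sp\setminus\Sigma$. As distributions on $\Sp$,
\begin{equation}\label{jump}
-\bl\varphi=(N\varphi)\sigma,\qquad \bn^2\varphi=E_\varphi-(N\varphi)\,\nu\otimes\nu\,\sigma .
\end{equation}
The operator $N$ is self-adjoint and elliptic of order one, its kernel is the constants, and $\langle\varphi,N\varphi\rangle=\|\bn\varphi\|_\Sp^2$. For $s>0$ put $T_s=(1+sN)^{-1}$. This operator preserves smoothness and means and is an $L^2$ contraction. By the maximum principle it also preserves positivity.

\begin{lem}\label{reilly}
For $\varphi\in C^\infty(\Sigma)$ and $s>0$ we have $\|E_\varphi\|_\Sp^2=2q(\varphi,N\varphi)$ and $q(T_s\varphi)\le q(\varphi)$.
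\end{lem}

\begin{proof}
On either domain $\Omega$, with outward normal $\nu$, Reilly's formula \cite{Reilly} for a harmonic function and a minimal boundary reads
\[
-\int_\Omega\big(|\bn^2\varphi|^2+m|\bn\varphi|^2\big)dV=\int_\Sigma\Big(2\frac{\partial\varphi}{\partial\nu}\Delta\varphi+A_\nu(\nabla\varphi,\nabla\varphi)\Big)dS .
\]
Adding the two formulas cancels the terms in $A$ and gives the identity. If $y=T_s\varphi$, then $q(\varphi)=q(y)+s\|E_y\|_\Sp^2+s^2q(Ny)$. The last term is nonnegative because $Ny$ has mean zero.
\end{proof}

\begin{prop}\label{loc}
There are $s>0$ and $v,a\in C^\infty(\Sigma)$ with the following properties.
\begin{enumerate}
\item[(i)] $\int_\Sigma v\,dS=0$, $\|v\|=1$, $q(v)\lesssim\delta$ and $\En(v)\lesssim1$.
\item[(ii)] $a>0$, $|v|\le a$, $s|Nv|\le2a$, $sNa\ge-a$ and $\|a\|^2+\En(a)\lesssim1$.
\item[(iii)] The solution of $-\bl U=v\sigma$ with mean zero on $\Sp$ satisfies
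\[
\langle v,U\rangle\gtrsim s,\qquad \|E_U\|_\Sp^2+\|U\|_\Sp^2\lesssim\delta s .
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $f$ be a first eigenfunction with $\|f\|=1$, so that $q(f)=\delta$. Put
\[
y_s=T_s^2f,\qquad z_s=sNy_s,\qquad v_s=(T_s^2-T_s^3)z_s=(sN)^2T_s^5f .
\]
By Lemma \ref{reilly},
\[
\frac d{ds}q(T_sf)=-2q(y_s+sNy_s,Ny_s)\le-\frac2s\,q(z_s).
\]
Since $q(T_sf)\ge0$, it follows that $\int_0^\infty q(z_s)\,ds/s\le\delta/2$. The spectral theorem for $N$ gives
\[
\int_0^\infty\|z_s\|^2\frac{ds}s=\int_0^\infty\frac{x\,dx}{(1+x)^4}=\frac16,\qquad
\int_0^\infty\|v_s\|^2\frac{ds}s=\int_0^\infty\frac{x^3dx}{(1+x)^{10}}=\frac1{504}.
\]
Hence some $s$ satisfies $\|z_s\|^2+q(z_s)/\delta\le336\|v_s\|^2$. Fix it, write $T=T_s$, and let $z,v$ be $z_s,v_s$ divided by $\|v_s\|$. Then (i) follows from Lemma \ref{reilly}.

Let $\tilde z=(z^2+\Vol(\Sigma)^{-1})^{1/2}$ and $a=(T+T^2+T^3)\tilde z$. We have $|T^jz|\le T^j\tilde z$ and
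\[
v=(T^2-T^3)z,\qquad sNv=(T-2T^2+T^3)z,\qquad (1+sN)a>0 .
\]
Moreover $\|T^j\tilde z\|\le\|\tilde z\|\lesssim1$, and Lemma \ref{reilly} gives $\En(T^j\tilde z)\le\En(\tilde z)\le\En(z)\lesssim1$. This proves (ii).

Let $w=sT^3z$. Then $Nw=v$, $q(w)\lesssim s^2\delta$, and $U$ differs from $w$ by a constant. By (ii),
\begin{equation}\label{vNv}
\langle v,Nv\rangle\lesssim1/s ,
\end{equation}
so $\langle v,U\rangle=\langle v,N^{-1}v\rangle\ge\langle v,Nv\rangle^{-1}\gtrsim s$. Also $\|E_U\|_\Sp^2=2q(w,v)\lesssim\delta s$.

It remains to bound $\|U\|_\Sp$. On functions of mean zero let $L=-\Delta-m/2\ge0$, and put
\[
v'=(1+L)^{-1}v,\qquad e=v-v'=Lv',\qquad w'=N^{-1}v'.
\]
Since $q(v')\le q(v)$, Lemma \ref{reilly} gives
\[
\tfrac12\|E_{w'}\|_\Sp^2+\langle e,N^{-1}e\rangle=\langle w,e\rangle=q(w,v')\lesssim\delta s .
\]
Let $\chi\in C^\infty(\Sp)$. Bochner's formula gives $\langle\bn^2w',\bn^2\chi\rangle_\Sp=\langle\bl w',\bl\chi\rangle_\Sp-m\langle\bn w',\bn\chi\rangle_\Sp$. By minimality, $\Delta\chi=\bl\chi-\bn^2\chi(\nu,\nu)$ on $\Sigma$. With \eqref{jump} we obtain
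\[
\langle E_{w'},\bn^2\chi\rangle_\Sp=\En(v',\chi)-m\langle v',\chi\rangle=\Big(1+\frac m2\Big)\langle e,\chi\rangle-\frac m2\langle v,\chi\rangle .
\]
Now $|\langle e,\chi\rangle|\le\langle e,N^{-1}e\rangle^{1/2}\|\bn\chi\|_\Sp$. Therefore $|\langle U,\bl\chi\rangle_\Sp|=|\langle v,\chi\rangle|\lesssim\sqrt{\delta s}\,\|\chi\|_{H^2(\Sp)}$, and $\|U\|_\Sp^2\lesssim\delta s$ follows by duality.
\end{proof}

From now on $s,v,a,U$ are fixed. The volume and the maximal curvature enter the main estimate only through the following lemma.

\begin{lem}\label{area}
There is $C_0=C_0(m)\ge1$ such that each of the functions
\begin{equation}\label{theta}
\vartheta(\rho)=C_0\Theta\rho,\qquad \vartheta(\rho)=C_0(\rho+\Lambda\rho^2)
\end{equation}
satisfies $\sigma(B_\rho(x))\le\vartheta(\rho)\rho^{m-1}$ for all $x\in\Sp$ and $\rho>0$. Also $\sigma(B_\rho(x))\gtrsim\rho^m$ for $x\in\Sigma$ and $\rho\le1$.
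\end{lem}

\begin{proof}
The monotonicity formula \cite[\S17]{Simon} shows that $\rho^{-m}\sigma(B_\rho(x))$ is nondecreasing on $(0,1]$ up to a dimensional factor. This gives the first upper bound and the lower bound. The normal exponential map is injective for $|t|<\arctan(1/\Lambda)$, see \cite[Theorem 3]{Howard} or \cite[Proposition 2.1]{DSS}. Its Jacobian $\prod_i(\cos t-k_i\sin t)$, where the $k_i$ are the principal curvatures, is at least $c$ for $|t|\le1/(4\Lambda)$. Comparing volumes gives $\sigma(B_\rho(x))\lesssim\Lambda\rho^{m+1}$ for $\rho\ge1/\Lambda$. Monotonicity covers the smaller radii.
\end{proof}

Let $\vartheta$ be either function in \eqref{theta}. Then $\vartheta(\rho)/\rho$ is nondecreasing and $\vartheta(\rho)/\rho^2$ is nonincreasing. Let $p_t$ be the heat kernel of $\Sp$, and write $\alpha_t=e^{t\bl}\alpha$ for a function or measure $\alpha$. For bounded $t$ we have two-sided Gaussian bounds and $|\bn p_t|\lesssim t^{-1/2}p_{2t}$ \cite{LY,Ham93}. Lemma \ref{area} then gives
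\begin{equation}\label{dens}
\sigma_t\lesssim\frac{\vartheta(\sqrt t)}t\ \text{ on }\Sp,\qquad
\sigma_t\gtrsim\frac1{\sqrt t}\ \text{ on }\Sigma,\qquad
\|(\varphi\sigma)_t\|_\Sp^2\lesssim\frac{\vartheta(\sqrt t)}t\|\varphi\|^2 .
\end{equation}
The last bound follows from $|(\varphi\sigma)_t|^2\le\sigma_t\,(\varphi^2\sigma)_t$.

For $\rho\le1$ let $\Gr_\rho$ be the Green function of $-\bl+\rho^{-2}$. Integrating the heat kernel bounds in $t$ gives
\begin{equation}\label{green}
\Gr_\rho\lesssim d^{1-m},\qquad \Gr_\rho\gtrsim d^{1-m}\ \text{ if }d\le4\rho,\qquad \Gr_\rho\sigma\lesssim\vartheta(\rho).
\end{equation}
By Schur's test, the last bound implies the trace inequality
\begin{equation}\label{trace}
\|\varphi\|^2\lesssim\vartheta(\rho)\|\varphi\|_{1,\rho}^2,\qquad\text{where }\ \|\varphi\|_{1,\rho}^2=\|\bn\varphi\|_\Sp^2+\rho^{-2}\|\varphi\|_\Sp^2 .
\end{equation}
It also holds for tensors, by Kato's inequality.

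Apply \eqref{trace} with $\rho=1$ to $v$ minus its mean over $\Sp$. The Poincar\'e inequality and \eqref{vNv} give $s\lesssim\vartheta(1)$. We may therefore define $R\le1$ by
\[
\vartheta(R)=\eta s ,
\]
where $\eta=\eta(m)\in(0,1)$ is a small constant. Its smallness will be used twice more in Section \ref{s3}. For $0<r\le R$ put
\begin{equation}\label{eps}
\eps=\eps(r)=\frac rR+\frac rs\int_r^R\frac{\vartheta(\rho)}{\rho^2}\,d\rho .
\end{equation}
With $\tau=r/R$ we have $\vartheta(r)/s\le\eps\le\tau(1+\log(1/\tau))\le1$. In Theorem \ref{key} and Lemma \ref{curv} we will prove
\begin{gather}
r+\frac{r^2s}\delta\lesssim\delta s+(\eps+\delta)\vartheta(r)\qquad(0<r\le R),\label{K1}\\
\Lambda_0^2\lesssim1+\delta s\Lambda .\label{K2}
\end{gather}

\begin{proof}[Proof of Theorem \ref{main}, assuming \eqref{K1} and \eqref{K2}]
Let $K=\vartheta(R)/R\ge1$. Then $s\approx KR$ and $\vartheta(r)\le Kr$. We first claim that
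\begin{equation}\label{Kbound}
\delta\gtrsim\frac1{K^2\log(1+K)} .
\end{equation}
Let $c_1$ be a small constant. If $\delta\ge c_1/K$ there is nothing to prove. Otherwise take $\tau=c_1/(K\log(1+K))$. Then $(\eps+\delta)K\lesssim c_1\log(1/c_1)$, so the last term of \eqref{K1} can be absorbed in $r$. This leaves $\delta\gtrsim r/s\approx\tau/K$, which is \eqref{Kbound}. For the first function in \eqref{theta} we have $K=C_0\Theta$, and we obtain the first term in \eqref{maineq}.

Now use the second function, so that $K=C_0(1+\Lambda R)$. We may assume that $\delta$ is smaller than any given dimensional constant. Then \eqref{Kbound} forces $K>2C_0+\log(1/\delta)$. In particular $K\approx\Lambda R$ and $s\approx\Lambda R^2$. Take $\tau=\delta^{1/3}$. Then
\[
\eps\lesssim\tau+\frac\tau K\Big(\log\frac1\tau+\Lambda R\Big)\lesssim\tau,\qquad \vartheta(r)\lesssim r+\tau^2s .
\]
The right side of \eqref{K1} is thus at most $C(\delta s+\tau r)$. Absorbing $C\tau r$, we get $r\lesssim\delta s$ and $r\lesssim\delta$. Since $r=\delta^{1/3}R$, this means
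\[
\delta^{2/3}\gtrsim\frac1{\Lambda R},\qquad \delta^{2/3}\gtrsim R .
\]
The product of these inequalities gives $\delta\gtrsim\Lambda^{-3/4}$. The second one also gives $s\lesssim\Lambda\delta^{4/3}$. Hence \eqref{K2} yields $\Lambda_0^2\lesssim1+\delta^{7/3}\Lambda^2\lesssim\delta^{7/3}\Lambda^2$, which is the third term in \eqref{maineq}.
\end{proof}

\section{The main estimate via averages over rotations}\label{s3}

This section proves \eqref{K1} and \eqref{K2}. We first show that $v$ is almost constant at scale $r$, relative to the amplitude $a$. By the maximum principle, the harmonic extensions satisfy $a>0$ and $|v|\le a$ on all of $\Sp$.

\begin{lem}\label{harnack}
If $\eta$ is small, then for $x,y\in\Sp$ and $0<t\le3R^2$,
\[
a_t(y)+\frac t{\vartheta(\sqrt t)}(a\sigma)_t(y)\lesssim e^{Cd(x,y)/\sqrt t}\,a(x).
\]
\end{lem}

\begin{proof}
Let $\rho=\min\{\sqrt t,R\}$ and $W=2\eta\sigma/\vartheta(\rho)$. Since $sNa\ge-a$ and $\vartheta(\rho)\le\eta s$,
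\[
(-\bl+\rho^{-2}+W)a\ge\alpha:=\rho^{-2}a\,dV+\frac\eta{\vartheta(\rho)}\,a\sigma .
\]
Let $\alpha'$ be the restriction of $\alpha$ to $B_{4\rho}(x)$, and let $u=\Gr_\rho\alpha'-\Gr_\rho(W\Gr_\rho\alpha')$. Then $(-\bl+\rho^{-2}+W)u\le\alpha'$, so $a\ge u$ by the weak maximum principle. For any $z$, one of $d(x,z)$ and $d(z,y)$ is at least $d(x,y)/2$. Hence \eqref{green} gives
\[
\int\Gr_\rho(x,z)\Gr_\rho(z,y)\,dW(z)\lesssim\eta\,d(x,y)^{1-m}.
\]
For small $\eta$, the lower bound in \eqref{green} now shows that
\begin{equation}\label{mv}
a(x)\gtrsim\rho^{1-m}\alpha(B_{4\rho}(x))\qquad\text{for every }x\in\Sp .
\end{equation}
Let $\ell(z)$ be the minimum of $a$ on the closure of $B_\rho(z)$. By \eqref{mv}, $\ell(z')\lesssim\ell(z)$ if $d(z,z')\le2\rho$. Iterating along a geodesic gives $\ell(z)\lesssim e^{Cd(x,z)/\rho}a(x)$. Applying \eqref{mv} at a point where $\ell(z)$ is attained, we obtain
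\[
\rho^{1-m}\alpha(B_\rho(z))\lesssim e^{Cd(x,z)/\rho}a(x).
\]
Sum this over a cover of $\Sp$ by $\rho$-balls with bounded overlap, using the Gaussian upper bound for $p_t(y,\cdot)$.
\end{proof}

Fix $0<r\le R$, and let $\eps$ be given by \eqref{eps}.

\begin{lem}\label{osc}
For $x\in\Sigma$ and $0<t\le3r^2$,
\begin{equation}\label{osc1}
\int_\Sigma p_t(x,y)|v(y)-v(x)|\,dS(y)\lesssim\eps\,\frac{\vartheta(\sqrt t)}t\,a(x).
\end{equation}
For every Lipschitz function $\varphi$ on $\Sp$,
\begin{equation}\label{osc2}
\int_\Sp\varphi^2\Big(\frac{|\bn a|^2}{a^2}+\frac{|\bn v|^2}{\eps^2a^2}\Big)dV\lesssim\|\varphi\|_{1,r}^2 .
\end{equation}
\end{lem}

\begin{proof}
Put $J=Nv$, so that $|J|\le2a/s$. Split $v=v^\flat+v^\sharp$ on $\Sp$, where
\[
v^\flat=v_{r^2}=v_{R^2}+\int_{r^2}^{R^2}(J\sigma)_t\,dt,\qquad v^\sharp=\int_0^{r^2}(J\sigma)_t\,dt .
\]
Lemma \ref{harnack}, the gradient bound for $p_t$ and \eqref{eps} give
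\begin{equation}\label{split}
|v^\sharp|\lesssim\frac{\vartheta(r)}s\,a\le\eps a,\qquad |\bn v^\flat(y)|\lesssim\frac\eps r\,e^{Cd(x,y)/r}a(x).
\end{equation}
Hence $|v(y)-v(x)|\lesssim\eps a(y)+\eps e^{Cd(x,y)/r}a(x)$. Integrating against $p_t(x,y)\,dS(y)$ proves \eqref{osc1}.

Test $-\bl a\ge-a\sigma/s$ with $\varphi^2/a$. By \eqref{trace},
\[
\int_\Sp\varphi^2\frac{|\bn a|^2}{a^2}\,dV\le4\|\bn\varphi\|_\Sp^2+\frac2s\|\varphi\|^2\lesssim\|\varphi\|_{1,r}^2 .
\]
Next test $-\bl v^\sharp=J\sigma-(J\sigma)_{r^2}$ with $v^\sharp\varphi^2/a^2$. Lemma \ref{harnack} gives $|(J\sigma)_{r^2}|\lesssim\eps a/r^2$. With \eqref{split}, \eqref{trace} and the previous estimate, we get
\[
\int_\Sp\varphi^2\frac{|\bn v^\sharp|^2}{a^2}\,dV\lesssim\eps^2\int_\Sp a^2\Big|\bn\frac\varphi a\Big|^2dV+\frac\eps s\|\varphi\|^2+\frac{\eps^2}{r^2}\|\varphi\|_\Sp^2\lesssim\eps^2\|\varphi\|_{1,r}^2 .
\]
The contribution of $v^\flat$ to \eqref{osc2} is controlled by \eqref{split} with $y=x$.
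\end{proof}

\begin{lem}\label{nodal}
For every $b>0$ we have $\int_{\Sigma\cap\{|v|<ba\}}|\nabla v|^2dS\lesssim b+\delta$.
\end{lem}

\begin{proof}
Call the integral $I$, and let $\chi=\max\{-ba,\min\{v,ba\}\}$. By \eqref{CSq} and Proposition \ref{loc},
\[
I-Cb\le\En(v,\chi)=q(v,\chi)+\frac m2\langle v,\chi\rangle\lesssim\sqrt\delta\,(\sqrt I+b)+b .\qedhere
\]
\end{proof}

For a Lipschitz function $g$ on $\Sigma$ let $h[g]=g\,\nu\otimes\nu\,\sigma$. For a symmetric $2$-tensor $h$ let $(Dh)_{ijk}=\bn_ih_{jk}-\bn_jh_{ik}$. If $\Phi$ is a $3$-tensor that is skew in its first two slots, and $e_1,\dots,e_m$ is an orthonormal frame of $\Sigma$, then
\begin{equation}\label{pair}
\langle Dh[g],\Phi\rangle_\Sp=-2\int_\Sigma g\sum_{i=1}^m(\bn_{e_i}\Phi)(e_i,\nu,\nu)\,dS .
\end{equation}
On the unit sphere $D(\bn^2U+U\bg)=0$. So \eqref{jump} gives $Dh[v]=D(E_U+U\bg)$, and Proposition \ref{loc}(iii) gives
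\begin{equation}\label{codv}
|\langle Dh[v],\Phi\rangle_\Sp|\lesssim\sqrt{\delta s}\,\|\bn\Phi\|_\Sp .
\end{equation}
This extends to Lipschitz $\Phi$ by approximation, because the derivatives in \eqref{pair} are tangential and can be integrated by parts on $\Sigma$.

We need the same estimate for a nonnegative density. Define
\[
\beta(\xi)=\begin{cases}0,&\xi\le1,\\ (\xi-1)^2/2,&1\le\xi\le2,\\ \xi-3/2,&\xi\ge2,\end{cases}
\qquad \xi=\frac v{\eps a},\qquad g=\eps a\,\beta(\xi).
\]
With $\beta_1=\beta-\xi\beta'$ we have
\begin{equation}\label{beta}
0\le v_+-g\le\tfrac32\eps a,\qquad |\beta_1|\lesssim\beta',\qquad (\beta')^2\lesssim\frac g{g+\eps a}.
\end{equation}
By \eqref{osc1}, \eqref{beta} and Lemma \ref{harnack},
\begin{equation}\label{mu}
(g\sigma)_t\lesssim\frac{\vartheta(\sqrt t)}t\,(g+\eps a)\qquad\text{on }\Sigma,\ \text{for }0<t\le3r^2 .
\end{equation}

\begin{lem}\label{codg}
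For this $g$ we have $\langle Dh[g],\Phi\rangle_\Sp^2\lesssim\big(\delta s+(\eps+\delta)\vartheta(r)\big)\|\Phi\|_{1,r}^2$.
\end{lem}

\begin{proof}
Write $g=\psi v$, where $\psi=\beta(\xi)/\xi$ is Lipschitz on $\Sp$ and $0\le\psi\le1$. By \eqref{pair},
\[
\langle Dh[g],\Phi\rangle_\Sp=\langle Dh[v],\psi\Phi\rangle_\Sp+2\int_\Sigma v\,\Phi(\nabla\psi,\nu,\nu)\,dS .
\]
The derivative of $\beta(\xi)/\xi$ vanishes for $\xi\le1$ and is $O(\xi^{-2})$ for $\xi>1$. Therefore $|\bn\psi|\lesssim|\bn v|/(\eps a)+|\bn a|/a$. By \eqref{osc2}, $\|\bn(\psi\Phi)\|_\Sp\lesssim\|\Phi\|_{1,r}$, so \eqref{codv} bounds the first term.

On $\Sigma$ we have $|v\nabla\psi|\lesssim\xi^{-1}|\nabla v|+\eps|\nabla a|$ where $\xi>1$. Splitting this set dyadically in $\xi$ and using Lemma \ref{nodal},
\[
\|v\nabla\psi\|^2\lesssim\eps^2+\sum_{j\ge0}4^{-j}(2^j\eps+\delta)\lesssim\eps+\delta .
\]
Now \eqref{trace} bounds the second term.
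\end{proof}

We turn to the averages over rotations. Give $G=SO(m+2)$ the bi-invariant metric for which the Killing fields $x_i\partial_j-x_j\partial_i$, $i<j$, are orthonormal. Let $k_t$ be its heat kernel based at the identity, and let $|\gamma|$ be the distance from $\gamma$ to the identity. The Gaussian bounds of \cite{LY} and the gradient estimate of \cite{Ham93} give, for bounded $t$,
\begin{equation}\label{kt}
\Big(\frac{|\gamma|^2}t+t|\nabla\log k_t|^2\Big)k_t\lesssim k_{2t}.
\end{equation}
For a tensor-valued distribution $\alpha$ on $\Sp$ put
\[
\alpha_t=\int_Gk_t(\gamma)\,\gamma_*\alpha\,d\gamma .
\]
This is a self-adjoint smoothing semigroup that commutes with $\bn$ and with contractions. Its generator is the sum of the squared Lie derivatives along an orthonormal basis of Killing fields. At a point $x$, choose a basis made of $n$ fields with vanishing covariant derivative at $x$ and of rotations fixing $x$. This shows that the generator is $\bl-\mathcal Q$, where $\bl=\tr\bn^2$ and $\mathcal Q\ge0$ is algebraic. On functions $\mathcal Q=0$, so the notation agrees with the earlier one. On symmetric $2$-tensors,
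\begin{equation}\label{flow}
\partial_th_t=\bl h_t-2nh_t+2(\tr h_t)\bg .
\end{equation}
Finally, let $\mathfrak m_x$ be the measure on $\{(y,\gamma)\in\Sigma\times G:\gamma y=x\}$ obtained by disintegrating $dS\,d\gamma$ under $(y,\gamma)\mapsto\gamma y$. For a tensor field $\alpha$ along $\Sigma$,
\begin{equation}\label{rep}
(\alpha\sigma)_t(x)=\int\gamma_*\alpha(y)\,k_t(\gamma)\,d\mathfrak m_x(y,\gamma).
\end{equation}

\begin{lem}\label{flux}
Let $g\ge0$ be Lipschitz on $\Sigma$. Put $\mu=g\sigma$, $h=h[g]$, $j=(\nabla g)\sigma$ and
\[
\Pi(t)=\int_\Sp\big(\mu_t^2-|h_t|^2\big)dV .
\]
Then the following hold for $0<t\le1$.
\begin{enumerate}
\item[(i)] $\Pi(t)\gtrsim t\|\mu_t\|_\Sp^2$, and $\Pi(t)\to0$ as $t\to0$.
\item[(ii)] $|j_t|\lesssim|Dh_t|$ and
\[
\Pi'(t)+2n\Pi(t)=\|Dh_t\|_\Sp^2+2\|j_t\|_\Sp^2-4q(g,\mu_{2t}).
\]
\item[(iii)] If $Z$ is an $L^2$ vector field tangent to $\Sigma$ that vanishes where $g$ does, then
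\[
\Big|\int_\Sigma Z\cdot\nabla\mu_{2t}\,dS\Big|\lesssim\|Dh_t\|_\Sp^2+\frac{\vartheta(\sqrt t)}t\|Z\|^2+\Big(\frac{\Pi(t)}t\int_{\{g>0\}}\frac{|Z|^2}g\mu_{3t}\,dS\Big)^{1/2}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $\tr h_t=\mu_t$, and the semigroup property gives
\begin{equation}\label{PiS}
\Pi(t)=\int_\Sigma g\sum_{i=1}^mh_{2t}(e_i,e_i)\,dS .
\end{equation}
Fix $t$. By \eqref{flow}, the tensor $H(t')=h_{t+t'}-\frac1n(1-e^{-2nt'})\mu_{t+t'}\bg$ solves $\partial_{t'}H=\bl H-2nH$, and $H(0)\ge0$. The maximum principle for tensors \cite{Ham86} gives $H(t)\ge0$. Thus $h_{2t}\ge ct\mu_{2t}\bg$, and the lower bound follows from \eqref{PiS}.

Since $\Sigma$ is compact and embedded, $\nu$ is Lipschitz for the ambient distance. Hence $|\gamma_*\nu(y)-\nu(x)|\le C_\Sigma|\gamma|$ whenever $x,y\in\Sigma$ and $\gamma y=x$. By \eqref{kt}, \eqref{rep} and \eqref{dens}, the integrand in \eqref{PiS} is $O(t\sigma_{4t})=O(\sqrt t)$.

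(ii) Minimality gives $\dv(\mu\bg-h)=j$, so
\begin{equation}\label{divh}
\bn\mu_t=\dv h_t+j_t .
\end{equation}
In particular $j_t$ is a contraction of $Dh_t$. Commuting derivatives on the unit sphere gives
\[
\|\bn h_t\|_\Sp^2=\tfrac12\|Dh_t\|_\Sp^2+\|\dv h_t\|_\Sp^2-n\|h_t\|_\Sp^2+\|\mu_t\|_\Sp^2 .
\]
Combining this with \eqref{flow} and \eqref{divh},
\begin{align*}
\Pi'&=-2\|\bn\mu_t\|_\Sp^2+2\|\bn h_t\|_\Sp^2+4n\|h_t\|_\Sp^2-4\|\mu_t\|_\Sp^2\\
&=\|Dh_t\|_\Sp^2+2\|j_t\|_\Sp^2-4\langle j_t,\bn\mu_t\rangle_\Sp+2m\|\mu_t\|_\Sp^2-2n\Pi .
\end{align*}
It remains to note that $\langle j_t,\bn\mu_t\rangle_\Sp=\En(g,\mu_{2t})$ and $\|\mu_t\|_\Sp^2=\langle g,\mu_{2t}\rangle$.

(iii) By \eqref{divh}, the integral equals $\langle(Z\sigma)_t,j_t+\dv h_t\rangle_\Sp$. The term with $j_t$ is bounded using (ii) and \eqref{dens}.

For the other term fix $x\in\Sp$ and write $d\mathfrak n=k_t\,d\mathfrak m_x$. A covariant derivative at $x$ is a Lie derivative along a Killing field, and this derivative can be moved onto $k_t$. Hence
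\[
\dv h_t(x)=\int g(y)\,\kappa(y,\gamma)\,\gamma_*\nu(y)\,d\mathfrak n
\]
for a scalar function $\kappa$ with $|\kappa|\lesssim|\nabla\log k_t|(\gamma)$. Let $\theta$ be the angle between $\gamma_*\nu(y)$ and $\gamma'_*\nu(y')$. By \eqref{rep},
\[
(\mu_t^2-|h_t|^2)(x)=\iint g(y)g(y')\sin^2\theta\,d\mathfrak n\,d\mathfrak n' .
\]
Since $Z\perp\nu$, we have $|\gamma'_*Z(y')\cdot\gamma_*\nu(y)|\le|Z(y')|\sin\theta$. The Cauchy--Schwarz inequality and \eqref{kt} now give, at $x$,
\[
|(Z\sigma)_t\cdot\dv h_t|^2\lesssim(\mu_t^2-|h_t|^2)\,\Big(\frac{|Z|^2}g\sigma\Big)_t\,\frac{\mu_{2t}}t .
\]
Take square roots, integrate over $\Sp$, and use the Cauchy--Schwarz inequality once more.
\end{proof}

The form $q$ in (ii) is the one that almost annihilates $v$. This gives the main estimate.

\begin{thm}\label{key}
If $\eta$ is small, then \eqref{K1} holds for every $0<r\le R$.
\end{thm}

\begin{proof}
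Let $M=\delta s+(\eps+\delta)\vartheta(r)$, and apply Lemma \ref{flux} to $g=\eps a\beta(\xi)$. We have $\int_0^{r^2}e^{-2t\lambda}dt\le2/(\lambda+r^{-2})$ for $\lambda\ge0$. The spectral theorem for $-\bl+\mathcal Q$, the inequality $\mathcal Q\ge0$ and Lemma \ref{codg} therefore give
\begin{equation}\label{intD}
\int_0^{r^2}\|Dh_t\|_\Sp^2\,dt\lesssim\sup_\Phi\frac{\langle Dh,\Phi\rangle_\Sp^2}{\|\Phi\|_{1,r}^2}\lesssim M .
\end{equation}

By \eqref{CSq} there is a tangent field $Z_0$ with $\|Z_0\|^2\lesssim\delta$ such that $q(v,\chi)=\int_\Sigma Z_0\cdot\nabla\chi\,dS$ for all $\chi\in H^1(\Sigma)$. We have
\[
g=\beta'v+\eps\beta_1a,\qquad \nabla g=\beta'\nabla v+\eps\beta_1\nabla a .
\]
Taking $\chi=\beta'(\xi)\mu_{2t}$ and setting $Z=\beta'Z_0+\eps\beta_1\nabla a$, we obtain
\[
q(g,\mu_{2t})=\int_\Sigma Z\cdot\nabla\mu_{2t}\,dS+\int_{\{1<\xi<2\}}\mu_{2t}\,(Z_0-\nabla v)\cdot\nabla\xi\,dS-\frac{m\eps}2\int_\Sigma\beta_1a\,\mu_{2t}\,dS .
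\]
Let $t\le r^2$. On $\{1<\xi<2\}$ we have $\mu_{2t}\lesssim\eps a\,\vartheta(\sqrt t)/t$ by \eqref{mu}, and $\eps a|\nabla\xi|\lesssim|\nabla v|+\eps|\nabla a|$. By Lemma \ref{nodal}, the second term is at most $C(\eps+\delta)\vartheta(\sqrt t)/t$ in absolute value. The same bound holds for the third term, by \eqref{mu}. For the first term, \eqref{beta} and \eqref{mu} give
\[
\|Z\|^2\lesssim\eps+\delta,\qquad \int_{\{g>0\}}\frac{|Z|^2}g\mu_{3t}\,dS\lesssim(\eps+\delta)\frac{\vartheta(\sqrt t)}t .
\]
Parts (ii) and (iii) of Lemma \ref{flux} now yield
\[
\Pi'(t)\le C\Big(\|Dh_t\|_\Sp^2+(\eps+\delta)\frac{\vartheta(\sqrt t)}t+\frac1t\big((\eps+\delta)\vartheta(\sqrt t)\,\Pi(t)\big)^{1/2}\Big).
\]
Integrate from $0$, using $\Pi(0+)=0$, \eqref{intD} and $\vartheta(\sqrt t)\le\vartheta(r)\sqrt t/r$. The finite number $\Pi^*=\sup_{t\le r^2}\Pi(t)$ then satisfies $\Pi^*\lesssim M+(M\Pi^*)^{1/2}$. Hence $\Pi^*\lesssim M$, and Lemma \ref{flux}(i) gives
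\[
r^2\|(g\sigma)_{r^2}\|_\Sp^2\lesssim M .
\]

The same argument applies to $-v$ and gives a second density $\tilde g$. By \eqref{beta}, $|v-g+\tilde g|\le\frac32\eps a$. With \eqref{dens} we conclude that
\begin{equation}\label{upper}
r^2\|(v\sigma)_{r^2}\|_\Sp^2\lesssim M .
\end{equation}

We bound the left side from below in two ways. First, \eqref{osc1} and \eqref{dens} give
\[
r^2\|(v\sigma)_{r^2}\|_\Sp^2=r^2\int_\Sigma v\,(v\sigma)_{2r^2}\,dS\ge cr-C\eps\vartheta(r),
\]
so $r\lesssim M$. Second, \eqref{dens} gives
\[
\langle v,U-U_{r^2}\rangle=\int_0^{r^2}\|(v\sigma)_{t/2}\|_\Sp^2\,dt\lesssim\vartheta(r)\le\eta s ,
\]
with a constant independent of $\eta$. If $\eta$ is small, Proposition \ref{loc}(iii) implies
\[
s\lesssim\langle v,U_{r^2}\rangle=\langle(v\sigma)_{r^2},U\rangle_\Sp\lesssim\sqrt{\delta s}\,\|(v\sigma)_{r^2}\|_\Sp .
\]
Together with \eqref{upper}, this gives $r^2s/\delta\lesssim M$.
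\end{proof}

\begin{lem}\label{curv}
We have $\int_\Sigma|A|^2v^2dS\lesssim1+\delta s\Lambda$. In particular \eqref{K2} holds.
\end{lem}

\begin{proof}
Call the integral $I$. Multiply Simons' identity $\frac12\Delta|A|^2=|\nabla A|^2+(m-|A|^2)|A|^2$ by $v^2$ and integrate by parts. This gives
\[
\int_\Sigma v^2|\nabla A|^2dS\lesssim\Lambda^2\big(I+\En(v)\big)\lesssim\Lambda^2(I+1).
\]
Extend $A$ by zero in the normal direction, and define along $\Sigma$
\[
\Phi(X,Y,Z)=v\big(A(X,Z)\,(Y\cdot\nu)-A(Y,Z)\,(X\cdot\nu)\big).
\]
Extend $\Phi$ by parallel transport along normal geodesics. Multiply it by a cutoff that equals $1$ near $\Sigma$, is supported within distance $1/(4\Lambda)$ of $\Sigma$, and has gradient at most $C\Lambda$. Then
\[
\|\bn\Phi\|_\Sp^2\lesssim\frac1\Lambda\int_\Sigma\big(\Lambda^2v^2|A|^2+|A|^2|\nabla v|^2+v^2|\nabla A|^2\big)dS\lesssim\Lambda(I+1).
\]
By \eqref{pair}, $|\langle Dh[v],\Phi\rangle_\Sp|=2I$. So \eqref{codv} gives $I^2\lesssim\delta s\Lambda(I+1)$, and the lemma follows.
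\end{proof}

This completes the proof of Theorem \ref{main}. We end by comparing it with the earlier bounds. Put $y=(1+\Lambda_0)/\Lambda\le2$. The gap in \eqref{Zhao} is comparable to $y$, and those in \eqref{JTZ} and \cite{DSS,Yu} are $O(\Lambda^{-2})$. On the other hand,
\[
\max\big\{\Lambda^{-3/4},(\Lambda_0/\Lambda)^{6/7}\big\}\gtrsim y^{6/7}.
\]
Thus the gap in \eqref{maineq} is at least $c(m)y^{-1/7}$ times each of the earlier ones, and it is strictly larger once $\Lambda\ge C(m)(1+\Lambda_0)$.

A minimal surface of genus $k\ge2$ in $\Sp^3$ has umbilic points. Hence $\Lambda_0=0$, and the order improves from $\Lambda^{-1}$ to $\Lambda^{-3/4}$. Along any sequence of such surfaces with bounded area and $k\to\infty$, the Gauss--Bonnet formula forces $\Lambda\to\infty$. All the earlier gaps then tend to zero, while the first term in \eqref{maineq} stays bounded below.

\end{document}
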